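\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}

\newcommand{\tO}{\widetilde O}
\newcommand{\far}{\mathrm{far}}

\title{A Short Proof of Sparse Strong-Connectivity Preservers under Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of finding a sparse subgraph of an $n$-vertex digraph that has the same strongly connected components as the digraph after any $k$ edge failures. Chakraborty and Choudhary showed that such a subgraph with $\tO(k2^kn^{2-1/k})$ edges can be computed in randomized polynomial time.
\begin{itemize}
\item We give a short, self-contained proof of their theorem. It applies the single-source bound of Baswana, Choudhary and Roditty, which we also prove, to two copies of the graph joined at a random set of vertices. It needs no graph decomposition and no distinction between large and small components.
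\item The same proof gives $O(4^kn\log n)$ edges. This improves both the existential bound $O(k4^kn\log n)$ and the algorithmic bound $O(8^kn\log^{5/2}n)$ of Hoppenworth, Saranurak and Wang.
\end{itemize}
\end{abstract}

\section{Introduction}

The strongly connected components (SCCs) of a digraph are certified by fewer than $2n$ of its edges: one in-tree and one out-tree per component. A single failure can destroy such a certificate. We are interested in how many edges must be kept if the components are to remain correct whichever $k$ edges fail.

\begin{definition}[FT-SCC Preserver]
A spanning subgraph $H$ of a digraph $G$ is a \emph{$k$-FT-SCC preserver} of $G$ if $H-F$ and $G-F$ have the same SCCs whenever $F\subseteq E(G)$ and $|F|\le k$.
\end{definition}

The first sub-quadratic bound for general $k$ is the following theorem of Chakraborty and Choudhary. Our aim is to give it a simple proof.

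\begin{theorem}[{\cite[Theorem 1.1]{CC20}}]\label{thm:cc}
Given an $n$-vertex digraph $G$ and $k\ge1$, one can compute in randomized polynomial time, with success probability at least $1-1/n^4$, a $k$-FT-SCC preserver of $G$ with $\tO(k2^kn^{2-1/k})$ edges.
\end{theorem}

The argument yields a stronger statement, which implies Theorem~\ref{thm:cc} for every $k$, including its dependence on $k$.

\begin{theorem}\label{thm:main}
Given an $n$-vertex digraph $G$ and $k\ge1$, one can compute in randomized polynomial time, with success probability at least $1-1/n^4$, a $k$-FT-SCC preserver of $G$ with at most $32\cdot4^kn(\lceil\log_2n\rceil+1)$ edges. The polynomial bounding the running time does not depend on $k$.
\end{theorem}

\subsection{Related Work}

Baswana, Choudhary and Roditty~\cite{BCR18} showed that $2^k$ incoming edges per vertex suffice to preserve reachability from one source under $k$ failures. Lokshtanov, Misra, Saurabh and Zehavi~\cite{LMSZ19} derived a weaker version of this bound from important separators. For strong connectivity under one failure, Georgiadis, Italiano and Parotsidis~\cite{GIP17} gave a preserver with $O(n)$ edges.

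We know of two earlier approaches for general $k$, and both build on~\cite{BCR18}. Chakraborty and Choudhary~\cite{CC20} protect the large components with single-source preservers at random roots. They protect the small ones by running a separate single-failure construction on many random subgraphs. (Their paper also has results on pairwise reachability, which we do not discuss.) Hoppenworth, Saranurak and Wang~\cite{HSW25} proved that $O(k4^kn\log n)$ edges suffice, using a directed expander hierarchy, a case analysis based on giant components, and an anti-isolation lemma. With the further tool of cut containers, they construct a preserver with $O(8^kn\log^{5/2}n)$ edges in $\mathrm{poly}(2^kn)$ time.

Recently, Lee and Fan~\cite{LF26} used the hierarchy of~\cite{HSW25} to obtain $O(n\log n)$ edges in sub-cubic time for $k=2$. They also proved that two failures can force $\Omega(n\log n)$ edges. The size in Theorem~\ref{thm:main} is therefore optimal up to a constant factor for each fixed $k\ge2$.

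\subsection{Technical Overview}

Call an edge \emph{critical} if, after some $k$ failures, its deletion splits an SCC $C$. Any other edge can be deleted safely. So it is enough to show that few edges are critical, and to find one that is not.

Take any $w\in C$. Deleting the critical edge $(u,v)$ either cuts $v$ off from $w$ or cuts $w$ off from $u$. The single-source bound limits the number of such edges for each $w$, but we cannot afford to pay for every $w$ separately. Our main step is to pay only once for an arbitrarily large set $W$ of roots. A vertex $v$ is strongly connected to \emph{some} vertex of $W$ exactly when its first copy reaches its second copy in two copies of the graph joined at $W$. This is a reachability question about a single pair under $2k$ failures, so at most $2^{2k}$ edges entering $v$ can be decisive for it. In this way we catch every critical edge whose component $C$ contains exactly one root. For a random $W$ of random density, that happens with probability $\Omega(1/\log n)$, whatever the size of $C$.

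The individual ingredients are not new. Lemma~\ref{lem:essential} is the in-degree bound of~\cite{BCR18} in the form we need. We prove it with their degree reduction and their sequence of farthest cuts, viewing the last cut as a container as in~\cite{HSW25}. The dichotomy at $w$ is the characterization of strong bridges by Italiano, Laura and Santaroni~\cite{ILS12}. Isolating one element by sampling at a random scale goes back to Valiant and Vazirani~\cite{VV86}. Deleting one unneeded edge at a time is standard (see~\cite{LMSZ19,HSW25}), as is layering a graph to force a walk through a given set. The contribution here is Lemma~\ref{lem:mark}, in which every vertex serves as its own source, and its combination with isolation.

\section{Preliminaries and Tools}

The input $G=(V,E)$ has $n\ge2$ vertices and $m$ edges, and parallel edges are allowed. We use the following notation.
\begin{itemize}
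\item $H-F$: the graph $H$ without the edges of $F$. We write $H-F-e$ for $H-(F\cup\{e\})$.
\item $H^R$: the graph $H$ with every edge reversed.
\item $d(A)$: the number of edges leaving the vertex set $A$.
\item $\ell$: the integer $\lceil\log_2n\rceil+1$.
\end{itemize}

Fix distinct vertices $s,t$ of a digraph. A \emph{cut} is a vertex set that contains $s$ but not $t$. For a cut $S$, let $\far(S)$ be the largest set minimizing $d$ among the cuts that contain $S$. This is the farthest minimum cut~\cite{FF62}. It consists of the vertices that cannot reach $t$ in the residual graph of a maximum flow from $S$ to $t$, so it is computable in polynomial time.

\begin{observation}\label{obs:far}
If $A=\far(S)$ and $Z$ is a cut with $Z\not\subseteq A$, then $d(Z\cap A)<d(Z)$.
\end{observation}
\begin{proof}
The cut $Z\cup A$ strictly contains $A$, so $d(Z\cup A)>d(A)$. Now use submodularity: $d(Z\cap A)+d(Z\cup A)\le d(Z)+d(A)$.
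\end{proof}

\begin{definition}[Essential Edge]
An edge $e$ entering $t$ in a digraph $D$ is \emph{$q$-essential for $(s,t)$} if, for some set $F$ of at most $q$ edges, $s$ reaches $t$ in $D-F$ but not in $D-F-e$.
\end{definition}

\begin{lemma}[cf.~\cite{BCR18}]\label{lem:essential}
Given $D,s,t$ and $q$, one can compute, in time polynomial in $q$ and the size of $D$, a set of at most $2^q$ edges that contains every $q$-essential edge for $(s,t)$.
\end{lemma}
\begin{proof}
We may assume that $s$ has out-degree $1$ and that every vertex other than $t$ has out-degree at most $2$. To arrange this, add a new source with a single edge to the old one. Then replace each $x\ne t$ of out-degree $j>2$ by a path $x_1\to\dots\to x_j$, where the edges entering $x$ enter $x_1$ and the $i$-th edge leaving $x$ leaves $x_i$. After any deletion of original edges, the source reaches $t$ in the new graph if and only if it does in the old one. So essential edges stay essential.

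For a cut $A$, let $A^+$ be $A$ together with its out-neighbors other than $t$. An edge leaving $A^+$ either goes from $A$ to $t$ or starts at an added vertex, and each added vertex is the head of an edge leaving $A$. Hence $d(A^+)\le2d(A)$. Define cuts $A_0\subseteq\dots\subseteq A_q$ by
\[
A_0=\far(\{s\}),\qquad A_{i+1}=\far(A_i^+).
\]
Then $d(A_q)\le2^q$. We output the edges from $A_q$ to $t$.

Let $e=(x,t)$ be $q$-essential, as witnessed by $F$, and let $Y$ be the set of vertices reachable from $s$ in $D-F-e$. Then $Y$ is a cut, $x\in Y$, and $d(Y)\le q+1$. It suffices to show that $Y\subseteq A_q$.

Suppose not, and take a path inside $Y$ from $s$ to a vertex outside $A_q$. For each $i<q$, its first vertex outside $A_i$ lies in $A_i^+\subseteq A_{i+1}$, so $Y\cap A_{i+1}\not\subseteq A_i$. Applying Observation~\ref{obs:far} to these $q$ cuts, and then to $Y\not\subseteq A_q$, gives
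\[
d(Y\cap A_0)<d(Y\cap A_1)<\dots<d(Y\cap A_q)<d(Y)\le q+1.
\]
Thus $d(Y\cap A_0)=0$, which is impossible because $s$ reaches $t$ in $D$.
\end{proof}

\section{Strong-Connectivity Preservers}

In this section we prove Theorems~\ref{thm:cc} and~\ref{thm:main}. Throughout, $H$ is a digraph on $V$.

\begin{definition}[Critical Edge]
An edge $e=(u,v)$ of $H$ is \emph{critical} if there is a set $F$ of at most $k$ edges such that $u$ and $v$ lie in the same SCC $C$ of $H-F$, but $u$ does not reach $v$ in $H-F-e$. We call $C$ a \emph{witness} of $e$.
\end{definition}

\begin{observation}\label{obs:delete}
If $H$ is a $k$-FT-SCC preserver of $G$ and $e\in E(H)$ is not critical in $H$, then $H-e$ is also a $k$-FT-SCC preserver of $G$.
\end{observation}
\begin{proof}
Let $|F|\le k$. Either $e$ lies on no cycle of $H-F$, or its tail reaches its head in $H-F-e$. In both cases $H-F-e$ has the same SCCs as $H-F$.
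\end{proof}

\subsection{Marking the critical edges}

\begin{lemma}\label{lem:mark}
Given $H$ and $W\subseteq V$, one can compute, in time polynomial in $k$ and the size of $H$, a set $M(H,W)$ of at most $2\cdot4^kn$ edges of $H$ that contains every critical edge having a witness $C$ with $|C\cap W|=1$.
\end{lemma}
\begin{proof}
Let $D$ consist of two disjoint copies $H'$ and $H''$ of $H$, together with an edge $(w',w'')$ for each $w\in W$. Primes denote copies of vertices, edges and edge sets. A path from $v'$ to $v''$ uses exactly one of the added edges. So for all $v\in V$ and $X\subseteq E(H)$,
\begin{equation}\label{eq:copies}
v'\text{ reaches }v''\text{ in }D-(X'\cup X'')
\iff\text{the SCC of $v$ in $H-X$ meets $W$.}
\end{equation}
For each $v\in V$, apply Lemma~\ref{lem:essential} to $D$ with $(s,t)=(v',v'')$ and $q=2k$, and mark every edge $e$ of $H$ whose copy $e''$ is returned. Do the same for $H^R$, marking the corresponding edges of $H$. Let $M(H,W)$ be the set of marked edges. It has size at most $2n\cdot2^{2k}$.

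Let $e=(u,v)$ be critical, with failure set $F$ and witness $C$, and suppose $C\cap W=\{w\}$. In $H-F-e$ the vertex $u$ does not reach $v$, so either $w$ does not reach $v$ or $u$ does not reach $w$. Reversing $H$ exchanges these two cases, so we may assume the first.

The SCC of $v$ in $H-F$ is $C$, which meets $W$. The SCC of $v$ in $H-F-e$ is contained in $C\setminus\{w\}$, so it misses $W$. By~\eqref{eq:copies}, the graph $D-(F'\cup F'')$ has a path from $v'$ to $v''$, and every such path uses $e'$ or $e''$. A simple path starting at $v'$ cannot use $e'$, because $e'$ enters $v'$. Hence $e''$ is $2k$-essential for $(v',v'')$, and $e$ is marked.
\end{proof}

A \emph{random root set} $W$ is drawn as follows. Choose $j$ uniformly from $\{1,\dots,\ell\}$, and then put each vertex in $W$ independently with probability $2^{-j}$.

\begin{observation}\label{obs:isolate}
For a random root set $W$, each critical edge of $H$ lies in $M(H,W)$ with probability at least $1/(8\ell)$.
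\end{observation}
\begin{proof}
Fix a witness $C$ of the edge, and let $c=|C|$. With probability $1/\ell$ we choose $j=\lceil\log_2c\rceil+1$, and then $p=2^{-j}$ satisfies $1/4<cp\le1/2$. Given this choice,
\[
\Pr\big[|C\cap W|=1\big]=cp(1-p)^{c-1}\ge cp(1-cp)\ge1/8.\qedhere
\]
\end{proof}

Since $|M(H,W)|\le2\cdot4^kn$ always, taking expectations shows that $H$ has at most $16\cdot4^kn\ell$ critical edges. By Observation~\ref{obs:delete}, this already bounds the size of every edge-minimal preserver.

\subsection{The construction}

To find a non-critical edge, we look for one that is rarely marked.

\paragraph*{Description of the procedure}
Start with $H=G$. While $H$ has more than $32\cdot4^kn\ell$ edges, perform the following round, where $N=\lceil64\ell\ln(m^2n^4)\rceil$.
\begin{enumerate}
\item Draw $N$ fresh independent random root sets $W_1,\dots,W_N$. The \emph{score} of an edge $e$ of $H$ is the number of indices $i$ with $e\in M(H,W_i)$.
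\item Delete from $H$ one edge of minimum score.
\end{enumerate}
When the loop ends, output $H$.

\paragraph*{Correctness of the procedure}
We use the Chernoff bound $\Pr[X\le\mu/2]\le\exp(-\mu/8)$ for a binomial random variable $X$ of mean $\mu$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The size bound is the stopping condition. There are at most $m$ rounds, and there are none unless $4^k<m$. So the running time is polynomial in $n$ and $m$, uniformly in $k$.

Consider a round, and condition on the graph $H$ at its start. The scores sum to at most $2\cdot4^knN$, and there are more than $32\cdot4^kn\ell$ edges. Hence the deleted edge has score less than $N/(16\ell)$. On the other hand, by Observation~\ref{obs:isolate} the score of a fixed critical edge is binomial with mean at least $N/(8\ell)$. It is therefore less than $N/(16\ell)$ with probability at most
\[
\exp\Big(-\frac{N}{64\ell}\Big)\le\frac1{m^2n^4}.
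\]
Take a union bound over at most $m$ edges in each of at most $m$ rounds. With probability at least $1-1/n^4$, no round deletes an edge that is critical in the current graph. In that event the output is a $k$-FT-SCC preserver of $G$, by Observation~\ref{obs:delete}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cc}]
Of any family of more than $k+1$ parallel edges, keep only $k+1$. One of them survives any $k$ failures, so this gives a preserver with at most $(k+1)n^2$ edges. Apply Theorem~\ref{thm:main} to it. For $k=1$ the output has $O(n\log n)=\tO(n)$ edges. For $k\ge2$ we have $3/2\le2-1/k$, and since $\min\{a,b\}\le\sqrt{ab}$, the number of edges is at most
\[
\min\big\{32\cdot4^kn\ell,\ (k+1)n^2\big\}
\le\sqrt{32(k+1)\ell}\;2^kn^{3/2}
=\tO(k2^kn^{2-1/k}).\qedhere
\]
\end{proof}

\section{Application to Vertex Failures and Connectivity Certificates}

The reductions used in~\cite{CC20} carry the new bound to two further settings.

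To handle vertex failures, split each vertex $v$ into an edge $(v_{in},v_{out})$, and replace each edge $(u,v)$ by $(u_{out},v_{in})$. A failure of $v$ becomes a failure of $(v_{in},v_{out})$. Two surviving vertices $x,y$ are strongly connected after the failures exactly when $x_{in},y_{in}$ are so in the split graph. Apply Theorem~\ref{thm:main} to the split graph, and keep the edges of $G$ whose images are retained. The result has $O(4^kn\log n)$ edges and preserves the SCCs under any $k$ failures of edges or vertices.

A spanning subgraph of $G$ is a \emph{$k$-edge (vertex) connectivity certificate} if any two vertices joined by $k$ edge-disjoint (internally vertex-disjoint) paths in each direction in $G$ are joined in the same way in the subgraph.

\begin{theorem}
For $k\ge2$, a $k$-edge (vertex) connectivity certificate with $O(4^kn\log n)$ edges can be computed in randomized polynomial time, with success probability at least $1-1/n^4$.
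\end{theorem}
\begin{proof}
Let $H$ preserve the SCCs of $G$ under $k-1$ failures of edges or vertices, and let $x,y$ be joined by $k$ disjoint paths in each direction in $G$. Suppose $H$ lacks such paths in one direction. By Menger's theorem, that direction can be blocked in $H$ by deleting at most $k-1$ edges (in the vertex case, edges or vertices other than $x,y$). But $x$ and $y$ remain strongly connected in $G$ after this deletion, a contradiction.
\end{proof}

\section{Conclusion}

Joining two copies of a digraph at random roots reduces the preservation of all its SCCs to single-pair reachability. The reduction has two costs. The first is a factor of $\log n$, which is necessary for $k\ge2$ by~\cite{LF26}, though not for $k=1$. The second is that the number of failures doubles, which gives $4^k$ against the lower bound of $\Omega(2^kn)$ in~\cite{CC20}. We do not know whether this doubling can be avoided, or whether the procedure can be made deterministic in polynomial time with an exponent independent of $k$.

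\begin{thebibliography}{9}

\bibitem{BCR18}
S.~Baswana, K.~Choudhary, and L.~Roditty.
Fault-tolerant subgraph for single-source reachability: general and optimal.
\emph{SIAM Journal on Computing}, 47(1):80--95, 2018. Preliminary version in STOC 2016.

\bibitem{CC20}
D.~Chakraborty and K.~Choudhary.
New extremal bounds for reachability and strong-connectivity preservers under failures.
In \emph{ICALP}, 2020. arXiv:2004.12890.

\bibitem{FF62}
L.~R. Ford and D.~R. Fulkerson.
\emph{Flows in Networks}. Princeton University Press, 1962.

\bibitem{GIP17}
L.~Georgiadis, G.~F. Italiano, and N.~Parotsidis.
Strong connectivity in directed graphs under failures, with applications.
In \emph{SODA}, 2017. arXiv:1511.02913.

\bibitem{HSW25}
G.~Hoppenworth, T.~Saranurak, and B.~Wang.
Near-optimal fault-tolerant strong connectivity preservers.
arXiv:2510.02562, 2025.

\bibitem{ILS12}
G.~F. Italiano, L.~Laura, and F.~Santaroni.
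Finding strong bridges and strong articulation points in linear time.
\emph{Theoretical Computer Science}, 447:74--84, 2012.

\bibitem{LF26}
W.~Lee and C.~Fan.
Optimal-size strong connectivity preservers under two edge failures in subcubic time.
arXiv:2611.16313, 2026.

\bibitem{LMSZ19}
D.~Lokshtanov, P.~Misra, S.~Saurabh, and M.~Zehavi.
A brief note on single source fault tolerant reachability.
arXiv:1904.08150, 2019.

\bibitem{VV86}
L.~G. Valiant and V.~V. Vazirani.
NP is as easy as detecting unique solutions.
\emph{Theoretical Computer Science}, 47:85--93, 1986.

\end{thebibliography}

\end{document}
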